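\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\def\dv{\operatorname{div}}
\def\pt{\partial_\tau}
\def\eps{\varepsilon}
\def\bt{\bar\theta}
\def\BB{\mathbb B}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cQ{\mathcal Q}
\def\D{\mathsf D}

\title{Non-radial Stability of Linearly Expanding Goldreich-Weber Solutions for the Navier-Stokes-Poisson System and the Critical Viscosity Exponent $7/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the gravitational Navier-Stokes-Poisson system with pressure $\rho^{4/3}$, shear viscosity $\mu\rho^\alpha$ and no bulk viscosity. For $0\le\alpha<\frac76$ and all $\mu>0$, we prove that every linearly expanding Goldreich-Weber (GW) solution is nonlinearly stable under perturbations without any symmetry. Earlier results required radial symmetry, $\alpha\le\frac23$, and a restriction on the GW parameters. The stability estimate is false at $\alpha=\frac76$. There, for an open set of $\mu$, a self-similar layer at the vacuum boundary makes solutions of the linearized problem grow like a power of time.
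\end{abstract}

\section{Introduction}
A viscous self-gravitating gas surrounded by vacuum obeys the Navier-Stokes-Poisson equations
\begin{equation}\label{nsp}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0&\text{in }\Omega(t),\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla p+\rho\nabla\Phi=\dv T&\text{in }\Omega(t),\\
\Delta\Phi=4\pi\rho&\text{in }\mathbb R^3,
\end{cases}
\end{equation}
with $\Phi\to0$ at infinity. The boundary of $\Omega(t)=\{\rho>0\}$ moves with the fluid, and on it both $\rho$ and the normal component of the stress $pI-T$ vanish. We take
\begin{equation}\label{laws}
p=\rho^{4/3},\qquad T=\mu\rho^\alpha S(u),\qquad S(u)=\nabla u+\nabla u^T-\tfrac23(\dv u)I,
\end{equation}
where $\mu>0$ and $\alpha\ge0$.

For this mass critical pressure law, the Euler-Poisson system has the Goldreich-Weber solutions \cite{GW,Makino,FL}
\begin{equation}\label{gw}
\rho=\lambda(t)^{-3}w^3\big(|x|/\lambda(t)\big),\qquad u=\frac{\lambda'(t)}{\lambda(t)}x,\qquad \lambda^2\lambda''=\delta .
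\end{equation}
Since $S(u)=0$, they also solve (\ref{nsp})-(\ref{laws}). We study those whose radius $\lambda(t)$ grows linearly.

In the inviscid case, Had\v zi\'c and Jang \cite{HJ} proved their radial stability when $\delta$ exceeds a small negative constant. Had\v zi\'c, Jang and Lam \cite{HJL} removed both the symmetry and the restriction on $\delta$. In the viscous case, Liu \cite{Liu} proved radial stability for $\alpha=0$ and $\delta>-\lambda(0)\lambda'(0)^2/8$. The closest work to ours is that of Cao \cite{Cao}, who proved radial stability for $0<\alpha\le\frac23$ and $\delta>-\tilde\eps$, with $\tilde\eps>0$ small.

It is natural to ask whether the inviscid theorem of \cite{HJL} holds for every viscosity law (\ref{laws}), that is, for all linearly expanding stars, all small perturbations, and all $\alpha$ and $\mu$. Theorem \ref{T1} shows that it does for $0\le\alpha<\frac76$. Theorem \ref{T2} shows that the stability estimate fails at $\alpha=\frac76$. Thus $[0,\frac76)$ is the largest interval containing the known range on which this estimate holds for all stars and all $\mu$.

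Most of the theory of degenerate viscosity at a physical vacuum assumes spherical symmetry. See \cite{LXZ} for the stability of Lane-Emden stars and \cite{WZZ1,WZZ2} for local and global classical solutions. Hu, Xin and Yuan \cite{HXY} treat radial perturbations of expanding affine flows without gravity, with viscosity proportional to the pressure, and justify the inviscid limit. Without symmetry, local existence is known for constant viscosity \cite{GWW} and for the two-dimensional shallow water equations \cite{LWX}. These results do not cover our setting, so we also construct the solutions.

\section{Lagrangian formulation and main results}
\subsection{Goldreich-Weber solutions}
The profile in (\ref{gw}) satisfies
\[
w''+\tfrac2zw'+\pi w^3=-\tfrac34\delta,\qquad w>0\text{ on }[0,1),\qquad w'(0)=w(1)=0,\qquad w'(1)<0 .
\]
Such profiles exist for all $\delta>\delta^*$, for some $\delta^*<0$ \cite{FL,HJ}. We regard $w$ as a smooth function on the closure of the unit ball $B$. It is comparable to the distance to $\partial B$.

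The solution is \emph{linearly expanding} if $\lambda'(t)$ has a positive limit as $t\to\infty$. This happens when $\delta>0$, and when $\delta\le0$ and $\lambda'(0)>\sqrt{2|\delta|/\lambda(0)}$. The scaling $(\lambda,t,\mu)\mapsto(k\lambda,k^{3/2}t,k^{3\alpha-5/2}\mu)$ preserves the problem, so we normalize the limit to be $1$. Then $(\lambda')^2=1-2\delta/\lambda$. In the time variable $\tau=\int_0^t\lambda^{-1}$ this gives
\begin{equation}\label{lam}
|\pt\log\lambda-1|\lesssim\lambda^{-1},\qquad\lambda\simeq e^\tau .
\end{equation}

\subsection{Lagrangian formulation}
As in \cite{HJ,HJL,Cao}, we write the flow map as $\lambda\xi$, with $\xi=x+\theta$, and label particles so that the density is $\lambda^{-3}w^3/J$. Here $J=\det\nabla\xi$. Let $A=(\nabla\xi)^{-1}$ and $(\nabla_\xi)_i=A^k_i\partial_k$, and let $S_\xi$, $\dv_\xi$ be formed with $\nabla_\xi$. Set
\[
v=\lambda\pt\theta,\qquad m=3\alpha,\qquad\kappa=\mu\lambda^{2-m}.
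\]
Because $S_\xi(\xi)=0$, the momentum equation becomes
\begin{equation}\label{NL}
\pt v=\kappa w^{-3}\dv\big(w^m\BB(\nabla\theta)\nabla v\big)-4\nabla_\xi(wJ^{-1/3})-\delta\xi-\cG[\xi],
\end{equation}
where
\[
\BB(\nabla\theta)\nabla v:\nabla\psi=\tfrac12J^{1-\alpha}S_\xi(v):S_\xi(\psi),\qquad
\cG[\xi](x)=\int_B\mathsf k(\xi(x)-\xi(x'))w^3(x')dx',\qquad \mathsf k(z)=\frac z{|z|^3}.
\]
The GW solution is $\theta=0$, and $4\nabla w+\delta x+\cG[\mathrm{id}]=0$.

\subsection{Main results}
Let $Z$ denote any of the six vector fields
\[
\Omega_i=(e_i\times x)\cdot\nabla,\qquad\big((1+|x|^2)e_i-2x_ix\big)\cdot\nabla,\qquad i=1,2,3 .
\]
They generate the M\"obius group of $B$. They are tangent to $\partial B$, so $Zw/w$ is smooth. Each $w\partial_k$ is a combination of them with smooth coefficients. We write
\[
|f|_k=\sum_{|I|\le k}|Z^If|,\qquad\|f\|_{k,s}^2=\int_B|f|_k^2\,w^sdx,\qquad\|f\|_s=\|f\|_{0,s},
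\]
and $\|f\|_\infty$ is the supremum norm. The size of the data $(\theta,v)|_{\tau=0}=(\theta_0,v_0)$ is
\[
\eps=\|\theta_0\|_{W^{1,\infty}}+\|v_0\|_{W^{1,\infty}}+\|\theta_0\|_{N,3}+\|\nabla\theta_0\|_{N,m}+\|v_0\|_{N,3}.
\]

\begin{mydef}
A global solution of (\ref{NL}) is a map $\theta$ such that, on bounded time intervals, $\theta$ and $v$ are bounded in $W^{1,\infty}(B)$, $\xi$ is uniformly bi-Lipschitz with $J>0$, and for all $\psi\in C^\infty(\bar B)$
\begin{equation}\label{weak}
\frac d{d\tau}\int w^3v\cdot\psi+\kappa\int w^m\BB(\nabla\theta)\nabla v:\nabla\psi=\int w^4J^{-1/3}\dv_\xi\psi-\int w^3(\delta\xi+\cG[\xi])\cdot\psi .
\end{equation}
\end{mydef}
The test functions need not vanish on $\partial B$, so (\ref{weak}) includes the stress-free boundary condition.

\begin{theorem}\label{T1}
Fix any linearly expanding GW solution, and let
\[
\mu>0,\qquad0\le\alpha<\frac76,\qquad0<\beta<\min\Big\{1,\frac{7-6\alpha}{5-3\alpha}\Big\}.
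\]
There are $N=N(\alpha,\beta)$ and $\eps_0,C>0$ such that, for all data with $\eps\le\eps_0$, equation (\ref{NL}) has a unique global solution. It is classical in the interior of $B$, and for all $\tau\ge0$
\begin{equation}\label{stab}
\|\theta\|_{W^{1,\infty}}\le C\eps,\qquad\|\pt\theta\|_{W^{1,\infty}}\le C\eps\lambda^{-\beta},\qquad\|\nabla\theta\|_{N,m}+\|v\|_{N,3}\le C\eps\lambda^3 .
\end{equation}
\end{theorem}

In particular $\xi$ converges in $W^{1,\infty}(B)$ at the rate $t^{-\beta}$. The ratio of the density to the GW density at the same label is $1+O(\eps)$, uniformly up to the vacuum boundary and for all time.

\begin{theorem}\label{T2}
Let $\alpha=\frac76$, $\delta=0$ and $\lambda=\lambda_0+t$. There is a nonempty open set of $\mu>0$ for which the following holds with some $\sigma>0$. For every sufficiently large $\lambda_0$ there is a radial field $v_0\in C_c^\infty(B)$ such that:
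\begin{enumerate}
\item The solution of the linearization of (\ref{NL}) at $\theta=0$ with data $(0,v_0)$ satisfies, for some $c_0>0$,
\[
\sup_{s\le\tau\le s+1}\|\nabla\theta(\tau)\|_\infty\ge c_0e^{\sigma s}\qquad\text{for all }s\ge0 .
\]
\item For each $C>0$ and all sufficiently small $\eps>0$, equation (\ref{NL}) has no global solution with data $(0,\eps v_0)$ and $\sup_\tau\|\theta\|_{W^{1,\infty}}\le C\eps$.
\end{enumerate}
\end{theorem}

For radial fields $\|\nabla\theta\|_\infty\simeq\|\dv\theta\|_\infty$. So the quantity that grows like $t^\sigma$ is the linearized relative perturbation of the density.

The proof of Theorem \ref{T1} has two parts. The first is an energy estimate for $Z^Iv$, in which the norms may grow at a rate independent of $N$. It uses only the sign of the principal part of the pressure. All other pressure and gravity terms carry a factor integrable in $\tau$, which is why $\delta$ is unrestricted. The second part is a maximum principle for the normal viscous stress, which gives decay of $\nabla\pt\theta$ up to the boundary. It loses derivatives, and interpolation with the first part recovers them.

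The exponent $\frac76$ comes from comparing two lengths near the boundary. Viscosity dominates inertia where $\kappa w^{m-5}\gtrsim1$, that is, where $w\lesssim\lambda^{-(m-2)/(5-m)}$. Sound waves can still reach the boundary from the region $w\lesssim\lambda^{-1}$. The viscous layer is the wider one exactly when $m<\frac72$. At $m=\frac72$ the layers shrink at the same rate, and their interaction is described by an ODE that can have a growing mode.

\begin{rmk}[Comparison with earlier work]
For $\alpha\le\frac23$ any $\beta<1$ is allowed, while \cite{Cao} obtains $\beta=\frac12$ for radial solutions. No $\beta>1$ is possible, as the translated star $\theta=x_0/\lambda$ shows. We need more derivatives of the data than \cite{Liu,Cao}, but no compatibility condition. Conormal derivatives were used to avoid strong compatibility conditions at a vacuum in \cite{GWW}. The combination of conormal estimates with a maximum principle for the stress comes from Masmoudi and Rousset \cite{MR}. Growing higher norms also appear in \cite{Liu}.
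\end{rmk}

\begin{rmk}[What is not proved]
We make no claim for $\alpha>\frac76$, and \cite{HXY} suggests that stability returns at $\alpha=\frac43$. Theorem \ref{T2} gives linear instability and the failure of (\ref{stab}). It does not assert that nonlinear solutions leave a fixed neighborhood of the star. Our constants are not uniform in $\mu$.
\end{rmk}

\subsection{The linear problem and a priori assumptions}
Given $\bt$, we mark the quantities computed from it by a bar and consider
\begin{equation}\label{L}
\pt\theta=\lambda^{-1}v,\qquad\pt v=\kappa w^{-3}\dv(w^m\BB\nabla v)+f,\qquad
f=w\,aa\nabla^2\theta+\mathbb C\nabla\theta-\delta\theta-\Gamma\theta .
\end{equation}
The viscous term is understood weakly, as in (\ref{weak}). The coefficients are
\[
\BB=\BB(\nabla\bt),\qquad a=\tfrac2{\sqrt3}\bar J^{-1/6}\bar A,\qquad(aa\nabla^2\theta)_i=a^k_ia^l_j\partial_k\partial_l\theta^j,\qquad\mathbb C=\mathbb C(x,\nabla\bt).
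\]
Here $\mathbb C$ is a smooth function with $\mathbb C(x,\nabla\theta)\nabla\theta=4\nabla w-4J^{-1/3}\nabla_\xi w$. With $\xi_s=x+s\bt$, the nonlocal term is
\[
\Gamma\theta(x)=\int_B\int_0^1\nabla\mathsf k\big(\xi_s(x)-\xi_s(x')\big)\big(\theta(x)-\theta(x')\big)\,ds\,w^3(x')dx' .
\]
For $\bt=\theta$, problem (\ref{L}) is (\ref{NL}). For $\bt=0$, it is the linearization of (\ref{NL}). We call $\bt$ \emph{regular} if all $Z^I\bt$ and $Z^I\pt\bt$ are bounded in $W^{1,\infty}(B)$ on bounded time intervals. The data are regular if all $Z^I\theta_0$ and $Z^Iv_0$ lie in $W^{1,\infty}(B)$.

Let $b_*=\frac12\max\{m-3,0\}$, which is less than $\frac14$ when $m<\frac72$, and let $\phi_b=\lambda^{(1-\beta)(1-b)}w^{-b}$. Define
\begin{align*}
\cP(T)&=\sup_{\tau\le T}\Big(\|\theta\|_{W^{1,\infty}}+\lambda^{\beta-1}\|v\|_{W^{1,\infty}}+\|\nabla v/\phi_{b_*}\|_\infty\Big),\\
\cH(T)&=\sup_{\tau\le T}e^{-3\tau}\Big(\|v\|_{N,3}+\lambda\|\theta\|_{N,3}+\lambda^{2-m/2}\|\nabla\theta\|_{N,m}\Big),\qquad\cN=\cP+\cH .
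\end{align*}
Our a priori assumption is
\begin{equation}\label{apriori}
\bt\text{ and the data are regular},\qquad\bar\cN(\infty)\le\eps_1 .
\end{equation}

\begin{prop}\label{Pmain}
Take the parameters as in Theorem \ref{T1}, with $N$ large and $\eps_1$ small. Under (\ref{apriori}), the solution of (\ref{L}) satisfies $\cN(\infty)\le C\eps$, with $C$ independent of $\bt$ and of the data.
\end{prop}

We first fix a small $c=c(\alpha,\beta)>0$, then $N$, and then $\eps_1$. The letter $\omega$ denotes exponents of size $O(1/N)$, which may change from line to line. We take $N$ so large that $\omega\ll c^2$, and we write $\Lambda=(\lambda/w)^\omega$.

\section{Weighted inequalities}
In this section and the next, $0\le m\le\frac72$.

\begin{lem}\label{Lineq}
Let $s\ge0$.
\begin{enumerate}
\item If $j_1+\dots+j_l\le k$, then $\big\|\prod_i|f_i|_{j_i}\big\|_s\lesssim\sum_i\|f_i\|_{k,s}\prod_{i'\ne i}\|f_{i'}\|_\infty$.
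\item Let $n\ge4$, and let $X$ be either $w^{-(s+1)/2}\|f\|_s$ or $w^{-s}\|w^sf\|_\infty$. Then, pointwise in $B$,
\begin{equation}\label{interp}
|f|_2\lesssim X^{1-4/n}\big(w^{-3}\|f\|_{n,5}\big)^{4/n}.
\end{equation}
\item If $s>1$, then $\|f\|_{s-2}\lesssim\|\nabla f\|_s+\|f\|_{L^2(B_{1/4})}$.
\item If $\|\nabla\bt\|_\infty$ is small, then
\begin{equation}\label{korn}
\|f\|_m^2+\|\nabla f\|_m^2\lesssim\int w^m\BB\nabla f:\nabla f+\|f\|^2_{L^2(B_{1/4})}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Cover $B$ by an interior ball and dyadic shells $\{h<w<2h\}$. In the coordinates $(\log w,x/|x|)$ each shell is a fixed cylinder. On it, $|f|_k$ is comparable to the sum of the ordinary derivatives of order at most $k$, and $dx$ is comparable to $h$ times the standard measure. The embedding $H^4\subset C^2$ and interpolation between $L^2$ and $H^n$ give (\ref{interp}). Summing the Gagliardo-Nirenberg inequalities on the pieces gives
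\begin{equation}\label{GN}
\big\||f|_j\big\|_{L^{2k/j}(w^sdx)}\lesssim\|f\|_\infty^{1-j/k}\|f\|_{k,s}^{j/k},
\end{equation}
and H\"older's inequality yields 1. Item 3 is Hardy's inequality \cite{KMP}.

The trace-free Korn inequality \cite{Dain} states that $\|f\|_{H^1(B)}\lesssim\|S(f)\|_{L^2(B)}+\|f\|_{L^2(B)}$ in three dimensions. The kernel of $S$ consists of polynomials, so by compactness the last norm can be taken over $B_{1/4}$. Apply this on $B_r$ for $\frac12\le r\le1$. If $m>0$, integrate its square against $(1-r)^{m-1}dr$. This proves (\ref{korn}) for $\bt=0$, and the general case is a small perturbation.
\end{proof}

By item 1 and the chain rule, a smooth function $\mathbb F$ satisfies $\|\mathbb F(x,f)-\mathbb F(x,0)\|_{k,s}\lesssim\|f\|_{k,s}$ for bounded $f$.

\begin{lem}\label{Lgrav}
If $\|\nabla\bt\|_\infty\le\frac12$, then
\[
\|\Gamma\theta\|_\infty\lesssim\|\nabla\theta\|_\infty,\qquad\|\Gamma\theta\|_3\lesssim\|\nabla\theta\|_m,\qquad
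\|\Gamma\theta\|_{k,3}\lesssim\|\nabla\theta\|_{k,m}+\|\nabla\theta\|_\infty\|\nabla\bt\|_{k,m}.
\]
If $\bt$ is also regular, then, with constants depending on $\bt$, we have $\|\Gamma\theta\|_{k,3}\lesssim\|\nabla\theta\|_{k,m}$. In that case $|\nabla\theta|_1\lesssim w^{-b}$ with $0\le b\le3$ implies $|\Gamma\theta|_1\lesssim w^{-b}$.
\end{lem}
\begin{proof}
Put $x_t=(1-t)x+tx'$ and $[g]=\int_0^1|\nabla g(x_t)|dt$, so that $|g(x)-g(x')|\le|x-x'|[g]$. For a kernel $K$,
\[
Z\int K(x,x')w^3(x')dx'=\int\big((Z_x+Z_{x'})K\big)w^3dx'+\int K\dv(w^3Z)dx',
\]
and $w^{-3}\dv(w^3Z)$ is smooth. Hence $|Z^I\Gamma\theta(x)|$ is bounded by a sum of terms
\[
\int|x-x'|^{-2}Q\,w^3(x')dx',\qquad Q=[Z^{I_0}\theta]\prod_{i\ge1}[Z^{I_i}\bt],\qquad\sum_{i\ge0}|I_i|\le|I| .
\]
The distance to $\partial B$ is concave, so
\[
w(x_t)\gtrsim\min\{w(x),w(x')\},\qquad w(x_t)\gtrsim\min\{t,1-t\}\max\{w(x),w(x')\}.
\]
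The first inequality gives the pointwise claims. Together they give
\[
w^3(x)w^3(x')\lesssim\min\{t,1-t\}^{-1/2}w(x_t)^{7/2}.
\]
Let $d\mathfrak m=|x-x'|^{-2}w^3(x)w^3(x')dx\,dx'$. The change of variables $(x,x')\mapsto(x_t,x-x')$ has unit Jacobian, so $\|[g]\|_{L^r(d\mathfrak m)}\lesssim\|\nabla g\|_{L^r(w^mdx)}$. By Cauchy-Schwarz, $\|Z^I\Gamma\theta\|_3\lesssim\sum\|Q\|_{L^2(d\mathfrak m)}$. H\"older's inequality and (\ref{GN}) finish the proof.
\end{proof}

\section{Solvability and a comparison principle}
Here we assume only that $\bt$ and the data are regular and that $\|\nabla\bt\|_\infty\le\eps_1$. Let $\mathbb H=L^2(w^3dx)$ and $\mathbb V=\{\psi\in\mathbb H:\|\nabla\psi\|_m<\infty\}$.

\begin{lem}\label{Lex}
For each $T$, problem (\ref{L}) has a unique solution with $v\in L^2(0,T;\mathbb V)$. It satisfies
\[
v\in L^\infty(0,T;\mathbb V),\qquad\pt v\in L^2(0,T;\mathbb H),\qquad Z^Iv\in C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)\ \text{ for all }I.
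\]
\end{lem}
\begin{proof}
The viscous form is symmetric, Lipschitz in $\tau$, and coercive on $\mathbb V$ modulo $\mathbb H$ by (\ref{korn}). Let $\mathfrak b(\theta,\psi)=\int w^3f\cdot\psi$, with the second order term integrated by parts once. Hardy's inequality gives $\|\psi\|_{6-m}\lesssim\|\psi\|_{\mathbb V}$, and $w^4\lesssim w^m$. With Lemma \ref{Lgrav}, this shows that $\mathfrak b$ is bounded on $\mathbb V\times\mathbb V$ and Lipschitz in $\tau$.

Since $\theta$ is a time integral of $v$, Galerkin's method with the test function $v$ gives existence, and the same estimate gives uniqueness. Next test the Galerkin equations with $\pt v$ and use
\[
\mathfrak b(\theta,\pt v)=\tfrac d{d\tau}\mathfrak b(\theta,v)-(\pt\mathfrak b)(\theta,v)-\lambda^{-1}\mathfrak b(v,v).
\]
This gives the first two bounds.

For $g$ in the M\"obius group, $(\theta\circ g,v\circ g)$ solves a problem of the same type. Its bilinear forms and data depend smoothly on $g$; for the nonlocal term this follows from the proof of Lemma \ref{Lgrav}. So $g\mapsto v\circ g$ is smooth with values in $C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$. Differentiating at the identity gives the last claim.
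\end{proof}

Fix $y_0>0$ so that $y=w(x)$ and $x/|x|$ are coordinates on $\{w\le2y_0\}$. There $\nabla-\nabla w\,\partial_y$ is a smooth combination of the $\Omega_i$. Define
\begin{equation}\label{K}
\cK\psi=\partial_y\big(y^{-3}\partial_y(y^m\psi)\big),\qquad\text{so that}\qquad\cK y^s=(m+s)(m+s-4)y^{m-5+s}.
\end{equation}

\begin{lem}\label{Lcomp}
Let $y_1:[0,T]\to(0,y_0]$ be smooth, and let $\mathcal U=\{0<\tau\le T,\ 0<y<y_1(\tau)\}$. Let $\phi(\tau,y)>0$ be smooth for $y>0$, with $\pt\phi\ge0$ and $\cK\phi\le0$. Suppose that $|\nabla v|\le\phi$ on the parts $\tau=0$ and $y=y_1$ of $\partial\mathcal U$, and that in $\mathcal U$
\[
R:=\kappa y^{m-4}(1+|\nabla\bt|_2)^3|\nabla v|_2+y^{-1}|f|_1+|\nabla\pt\bt||\nabla v|\le\pt\phi-\kappa\cK\phi .
\]
Then $|\nabla v|\le C(\phi+|v|_1)$ in $\mathcal U$, with $C$ depending only on $w$ and $\alpha$.
\end{lem}
\begin{proof}
Let $G=\BB\nabla v$, $F=G\nabla w$, and $n=\nabla_{\bar\xi}w/|\nabla_{\bar\xi}w|$. The definition of $S_{\bar\xi}$ gives
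\begin{equation}\label{F}
F=\gamma\big(I+\tfrac13n\otimes n\big)\partial_yv+\sum_i\mathbb E_i(x,\nabla\bt)\Omega_iv,\qquad\gamma=\bar J^{1-\alpha}|\nabla_{\bar\xi}w|^2\simeq1,
\end{equation}
with smooth $\mathbb E_i$. Equation (\ref{L}) reads
\begin{equation}\label{vy}
\pt v=\kappa y^{-3}\partial_y(y^mF)+g,
\end{equation}
where $|g|_j\lesssim\kappa y^{m-3}|G|_{j+1}+|f|_j$ for $j=0,1$. In particular $|\partial_yg|+|\pt v|_1\lesssim R$. Differentiating (\ref{F}) in time, we get
\[
\pt F=\kappa\gamma\big(I+\tfrac13n\otimes n\big)\cK F+O(R).
\]

Let $\Pi$ be $n\otimes n$ or $I-n\otimes n$, and let $\gamma_\Pi$ be $\frac43\gamma$ or $\gamma$ respectively. The vector $n$ is normal to the images of spheres under $\bar\xi$. Thus $\Pi$ is a smooth function of $x$ and the \emph{tangential} derivatives $\Omega_i\bt$, and $|\partial_y\Pi|_1\lesssim(1+|\nabla\bt|_2)^2$. Since $|[\cK,\Pi]F|\lesssim y^{m-4}|\partial_y\Pi|_1|F|_1$, each Cartesian component of $\Pi F$ satisfies the scalar equation
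\[
\pt(\Pi F)_i=\kappa\gamma_\Pi\cK(\Pi F)_i+O(R).
\]
For large $C$, the function $\Psi=\pm(\Pi F)_i-C\phi$ therefore satisfies $\pt\Psi\le\kappa\gamma_\Pi\cK\Psi$ in $\mathcal U$. It is negative for $\tau=0$ and for $y=y_1$.

It remains to treat $y=0$. By (\ref{vy}) and Lemma \ref{Lex}, $\partial_y(y^mF)$ is integrable. So $y^mF$ has a trace at $y=0$ in $L^1((0,T)\times\mathbb S^2)$, and the weak formulation says that this trace is zero. Extend $\Psi_+$ by zero to $y>y_1$. Kato's inequality gives $\gamma_\Pi^{-1}\pt\Psi_+\le\kappa\cK\Psi_+$. Test it with $(y^4-h^4)_+$ and integrate over $\mathbb S^2$. For $e_h=\int_{\mathbb S^2}\int\gamma_\Pi^{-1}\Psi_+(y^4-h^4)_+dy$ we obtain
\[
e_h'\le C_Te_h+4\kappa\int_{\mathbb S^2}h^m|F|\big|_{y=h},\qquad e_h(0)=0 .
\]
Gronwall's inequality and the limit $h\to0$ give $\Psi_+=0$. Hence $|F|\lesssim\phi$, and (\ref{F}) completes the proof.
\end{proof}

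\begin{lem}\label{Llip}
The solution in Lemma \ref{Lex} has $v\in L^\infty(0,T;W^{1,\infty}(B))$.
\end{lem}
\begin{proof}
Constants in this proof may depend on $T$, $\bt$ and the data. All the norms $\|\nabla v\|_{n,5}\lesssim\|v\|_{n+1,3}$ are bounded. By (\ref{interp}) and $v\in L^\infty(0,T;\mathbb V)$, we have $|\nabla v|\lesssim w^{-b}$ for each $b>\frac{m+1}2$.

Suppose that this bound holds for some $0<b<3$. After an arbitrarily small increase of $b$, (\ref{interp}) and Lemma \ref{Lgrav} give $|\nabla v|_2+|\nabla\theta|_2+|f|_1\lesssim w^{-b}$. Thus
\[
R\lesssim y^{m-5-b+d},\qquad d=\min\{1,4-m\}\ge\tfrac12 .
\]
Let $b-d<b'<m$. Then $0<m-b'<4$, so by (\ref{K}) Lemma \ref{Lcomp} applies with $y_1=y_0$ and $\phi=C(1+y^{-b'})$. Integration in $y$ gives $|v|_1\lesssim1+y^{-b'}$. Hence $|\nabla v|\lesssim1+w^{-b'}$.

The first step is possible because $\frac{m+1}2-d<m$. After finitely many steps we reach $b'\le0$.
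\end{proof}

\section{Higher-order conormal estimates}
From now until the end of Section \ref{Sproof} we take $m<\frac72$. In this section and the next we assume (\ref{apriori}). By the previous section, $\cN(T)$ is finite for finite $T$. Put $\vartheta=4/(N-1)$ and
\[
\cM=\cN^{1-\vartheta}(\cH+\eps_1\cN)^\vartheta,\qquad\text{so that}\qquad\eps_1\cN\le\cM\lesssim\cN .
\]
The norms $\|\cdot\|_{N-1,5}$ of $\theta$, $\nabla\theta$, $v$, $\nabla v$ and $\Gamma\theta$ are at most $C\lambda^3(\cH+\eps_1\cN)$. Thus (\ref{interp}) gives, for $b\in\{0,b_*\}$,
\begin{equation}\label{pw}
|\nabla\bt|_2\lesssim\eps_1\Lambda,\qquad|\nabla\theta|_2+|f|_1\lesssim\cM\Lambda,\qquad|\nabla v|_2\lesssim\cM\Lambda\phi_b .
\end{equation}

\begin{lem}\label{Lhigh}
$\displaystyle\cH(T)^2\lesssim\eps^2+\int_0^T\lambda^{-c}\cN(\tau)^2d\tau$.
\end{lem}
\begin{proof}
\emph{Commutation.} Write $\mathcal D(G,g)=w^{-3}(\dv(w^mG)+w^mg)$ for the functional $\psi\mapsto\int w^m(g\cdot\psi-G:\nabla\psi)$. Testing with $Z\psi+w^{-3}\dv(w^3Z)\psi$ shows that
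\[
Z\mathcal D(G,g)=\mathcal D(ZG+\zeta G,\ Zg+\zeta G+\zeta g),
\]
where $\zeta$ stands for smooth coefficients. Let $|I|=k\le N$, $U=Z^Iv$ and $\Theta=Z^I\theta$. The viscous term in the equation for $U$ is $\kappa\mathcal D(\BB\nabla U+G_I,g_I)$. The terms $G_I$ and $g_I$ vanish for $k=0$, and Lemma \ref{Lineq} gives
\begin{equation}\label{GI}
\|G_I\|_m+\|g_I\|_m\lesssim\|\nabla v\|_{k-1,m}+\eps_1\|\nabla v\|_{k,m}+\|\nabla v\|_\infty\|\nabla\bt\|_{N,m}.
\end{equation}

Write $a:\nabla\Theta=a^l_j\partial_l\Theta^j$. Test the equation for $U$ with $U$, integrate the principal pressure term by parts, and use $U=\lambda\pt\Theta$. The result is
\[
\frac12\frac d{d\tau}\|U\|_3^2+\frac\lambda2\frac d{d\tau}\|a:\nabla\Theta\|_4^2+\kappa\int w^m\BB\nabla U:\nabla U=K_1+K_2+K_3+K_4,
\]
where
\begin{align*}
K_1&=\kappa\int w^m(g_I\cdot U-G_I:\nabla U),&K_2&=\int w^3f_I\cdot U,\\
K_3&=\lambda\int w^4(a:\nabla\Theta)(\pt a:\nabla\Theta),&K_4&=-\int w^3(\delta\Theta+Z^I\Gamma\theta)\cdot U,
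\end{align*}
and
\[
f_I=[Z^I,w\,aa\nabla^2]\theta+Z^I(\mathbb C\nabla\theta)-w^{-3}\partial_p(w^4a^p_ia^l_j)\partial_l\Theta^j\,e_i .
\]
Define
\[
E_k=e^{-6\tau}\sum_{|I|=k}\big(\|Z^Iv\|_3^2+\lambda\|a:\nabla Z^I\theta\|_4^2\big),\qquad D_k=e^{-6\tau}\kappa\|\nabla v\|_{k,m}^2,\qquad D_{-1}=0 .
\]
We will use repeatedly that
\begin{equation}\label{X}
X:=\|\nabla\theta\|_{N,m}+\cN\|\nabla\bt\|_{N,m}\lesssim\cN e^{3\tau}\lambda^{m/2-2}.
\end{equation}

\emph{Estimate of $K_1$ and $K_4$.} For $k\ge1$ we have $\|U\|_m\lesssim\|\nabla v\|_{k-1,m}$. Also $\|\nabla v\|_\infty\le\cN\lambda^{1-\beta}$. From (\ref{GI}), (\ref{X}) and Lemma \ref{Lgrav},
\[
e^{-6\tau}|K_1|\lesssim\big(D_{k-1}^{1/2}+\eps_1D_k^{1/2}+\lambda^{-\beta}\cN\big)D_k^{1/2},\qquad e^{-6\tau}|K_4|\lesssim\lambda^{-1/4}\cN^2 .
\]

\emph{Estimate of $K_2$.} Since $w\nabla$ is a smooth combination of the $Z$,
\[
\big|[Z^I,w\,aa\nabla^2]\theta\big|\lesssim|\nabla\theta|_k+\sum_{j+l\le k-1}|Z(aa)|_j\,|Z\nabla\theta|_l .
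\]
By (\ref{pw}), the functions $w^\omega Z(aa)$ and $w^\omega Z\nabla\theta$ are bounded by $C\eps_1\lambda^\omega$ and $C\cN\lambda^\omega$. We apply item 1 of Lemma \ref{Lineq} to these two functions, and also to $\mathbb C\nabla\theta$. The last term of $f_I$ is $O(\Lambda|\nabla\theta|_N)$. Altogether,
\[
\|f_I\|_{m+\omega}\lesssim\lambda^\omega X,\qquad|K_2|\lesssim\lambda^\omega X\|U\|_{6-m-\omega}.
\]
We claim that
\begin{equation}\label{key}
\lambda^{\omega+m/2-2}\|U\|_{6-m-\omega}\lesssim\lambda^{-c}\big(\|U\|_3+\kappa^{1/2}\|\nabla U\|_m\big).
\end{equation}
This is clear for $m<3$. For $m\ge3$ we have $\kappa\lesssim1$. With $t=(m-3+\omega)/(5-m)$, H\"older's and Hardy's inequalities give
\[
\|U\|_{6-m-\omega}\le\|U\|_3^{1-t}\|U\|_{m-2}^t\lesssim\kappa^{-t/2}\big(\|U\|_3+\kappa^{1/2}\|\nabla U\|_m\big).
\]
Up to $O(\omega)$, the resulting power of $\lambda$ is
\[
\frac m2-2+\frac{(m-3)(m-2)}{2(5-m)}=-\frac{7-2m}{5-m}<0 .
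\]
This proves (\ref{key}). Hence $e^{-6\tau}|K_2|\lesssim\lambda^{-c}\cN(\cN+D_k^{1/2})$.

\emph{Estimate of $K_3$.} By (\ref{apriori}), $|\pt a|\lesssim\lambda^{-1}\phi_{b_*}\lesssim\lambda^{-c}(\lambda w)^{-b_*}$. The choice of $b_*$ gives $4-2b_*\ge m$ and $\frac12-b_*\le2-\frac m2$. Therefore
\[
e^{-6\tau}|K_3|\lesssim\lambda^{-c}E_k^{1/2}\,e^{-3\tau}\lambda^{1/2-b_*}\|\nabla\Theta\|_{4-2b_*}\lesssim\lambda^{-c}E_k^{1/2}\cN .
\]

\emph{Conclusion.} Apply (\ref{korn}) to $U$. Its lower order term, multiplied by $e^{-6\tau}\kappa$, is $O(D_{k-1})$ if $k\ge1$. If $k=0$ it is $O(\lambda^{-2}\cN^2)$, because $\kappa\lesssim\lambda^2$ and $|v|\lesssim\cN\lambda$. By (\ref{lam}), differentiating the weight $e^{-6\tau}\lambda$ costs at most $C\lambda^{-1}E_k$. For small $\eps_1$ we obtain
\[
E_k'+C^{-1}D_k\le C\big(D_{k-1}+\lambda^{-c}E_k+\lambda^{-c}\cN^2\big).
\]
Gronwall's inequality and induction on $k$ give
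\[
\sup_{[0,T]}\sum_{k\le N}E_k+\int_0^TD_N\lesssim\eps^2+\int_0^T\lambda^{-c}\cN^2 .
\]
Finally, $\pt\theta=\lambda^{-1}v$ and Cauchy-Schwarz give
\[
\|\theta\|_{N,3}\lesssim\eps+e^{2\tau}\sup_{s\le\tau}e^{-3s}\|v(s)\|_{N,3},\qquad
\|\nabla\theta\|_{N,m}\lesssim\eps+e^{3\tau}\lambda^{m/2-2}\Big(\int_0^\tau D_N\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Pointwise estimates}
\begin{lem}\label{Llow}
$\cP(T)\lesssim\eps+\cH(T)$.
\end{lem}
\begin{proof}
Let $b\in\{0,b_*\}$ and $y_1=y_0e^{-c\tau}$. The quantities $\cN$ and $\cM$ are evaluated at $T$.

\emph{Away from the boundary.} Test (\ref{L}) with $v$ and drop the viscous term, which is nonnegative. By (\ref{pw}),
\[
\|v(\tau)\|_3\le\|v_0\|_3+\int_0^\tau\|f\|_3\lesssim\cN\lambda^\omega .
\]
Then (\ref{interp}) gives $|v|_2\lesssim\cM\Lambda w^{-2}$, and so
\begin{equation}\label{outer}
|v|_1+|\nabla v|\lesssim\cM\lambda^{4c}\lesssim\cM\lambda^{(1-\beta)(1-b)}\qquad\text{for }w\ge y_1 .
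\end{equation}
For $y<y_1$ we have $\lambda\lesssim y^{-1/c}$, so $\Lambda\lesssim y^{-c}$. By (\ref{pw}), $|\partial_yZv|+|\partial_yv|\lesssim\cM\lambda^{(1-\beta)(1-b)}y^{-b-c}$ there. Integrating from $y_1$, we find
\begin{equation}\label{v1}
|v|_1\lesssim\cM\lambda^{(1-\beta)(1-b)}\qquad\text{in all of }B .
\end{equation}

\emph{Near the boundary.} In the region $y<y_1$, (\ref{pw}) and (\ref{apriori}) give
\[
R\lesssim\cM\big(\kappa y^{m-4-c}\phi_b+y^{-1-c}+\phi_b\big).
\]
Take $\phi=Le^{(1-\beta)(1-b)\tau}y^{-b}(1+y^c)$. Since $0\le m-b<m-b+c<4$, (\ref{K}) gives $\cK\phi\le0$ and
\[
\pt\phi-\kappa\cK\phi\gtrsim L\phi_b\big(1+\kappa y^{m-5+c}\big).
\]
This dominates the first and third terms of $R$ if $L/\cM$ is large. For the second term, let $t=(1-b+c)/(5-m-c)\in(0,1)$. Then
\[
\phi_b\big(1+\kappa y^{m-5+c}\big)\ge\phi_b\big(\kappa y^{m-5+c}\big)^t\simeq\lambda^{(1-\beta)(1-b)-t(m-2)}\,y^{-1-c}.
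\]
At $c=0$ the exponent of $\lambda$ equals $(1-b)\big(\frac{7-2m}{5-m}-\beta\big)>0$, so it is positive for small $c$.

In view of (\ref{outer}), Lemma \ref{Lcomp} applies with $L=C(\eps+\cM)$. Together with (\ref{outer}) and (\ref{v1}), it yields $|\nabla v|\lesssim(\eps+\cM)\phi_b$ in $B$. Integrating $\pt\theta=\lambda^{-1}v$, we conclude that $\cP\le C(\eps+\cM)$, with $C$ independent of $\eps_1$. Young's inequality gives
\[
\cP\le C\eps+\tfrac14\cN+C'(\cH+\eps_1\cN).
\]
For small $\eps_1$, the finite quantity $\cP$ on the right can be absorbed.
\end{proof}

Lemmas \ref{Lhigh} and \ref{Llow} give $\cN(T)^2\lesssim\eps^2+\int_0^T\lambda^{-c}\cN^2$. Since $\lambda^{-c}$ is integrable, Proposition \ref{Pmain} follows from Gronwall's inequality.

\section{Proof of Theorem \ref{T1}}\label{Sproof}
\emph{Existence.} Let $\chi_n$ be a smooth approximate identity on the M\"obius group, and set $\mathcal J_n\psi(x)=\int\psi(gx)\chi_n(g)dg$. These operators are bounded by a fixed constant $C_0$ in all the norms that enter $\cN$ and $\eps$. A derivative $Z$ can be moved onto $\chi_n$, so $Z^I\mathcal J_n\psi$ is Lipschitz for all $I$ whenever $\psi$ is Lipschitz.

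Let $\mathbb K$ be the set of all $\theta$ with $\cN(\infty)\le\eps_1/C_0$. Give it the topology of locally uniform convergence of $\theta,\nabla\theta,\nabla^2\theta$ on $[0,\infty)\times B$. It is convex. It is compact because $\theta$ and $\pt\theta$ are locally bounded in $H^N_{\rm loc}(B)$ and the norms are weakly lower semicontinuous.

For $\theta'\in\mathbb K$, let $\mathcal T_n\theta'$ be the solution of (\ref{L}) with $\bt=\mathcal J_n\theta'$ and data $(\mathcal J_n\theta_0,\mathcal J_nv_0)$. By Proposition \ref{Pmain}, it satisfies $\cN(\infty)\le C\eps$. So $\mathcal T_n$ maps $\mathbb K$ into itself if $\eps_0$ is small.

We can pass to the limit in the weak form of (\ref{L}) when the coefficient and the solution both converge in this topology with these bounds. Indeed, $\BB$ converges boundedly and pointwise, and $v,\nabla v$ converge weak-$*$. The term $f$ converges pointwise and is $O(\Lambda)$ by (\ref{pw}). Together with uniqueness in Lemma \ref{Lex}, this shows that $\mathcal T_n$ is continuous.

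The Schauder-Tychonoff theorem gives a fixed point $\theta_n$. A subsequence converges to some $\theta\in\mathbb K$, and $\mathcal J_n\theta_n$ has the same limit. Thus $\theta$ solves (\ref{L}) with $\bt=\theta$, which is (\ref{NL}). The bound $\cN(\infty)\le C\eps$ gives (\ref{stab}) and the interior regularity.

\emph{Uniqueness.} Let $\theta$ and $\tilde\theta$ be solutions on $[0,T]$ with $\|\nabla\theta\|_\infty,\|\nabla\tilde\theta\|_\infty\le2\eps_1$. Put
\[
e=\|v-\tilde v\|_3^2+\|\theta-\tilde\theta\|_3^2+\|\nabla(\theta-\tilde\theta)\|_m^2 .
\]
Subtract the two identities (\ref{weak}) and test with $v-\tilde v$. We use (\ref{korn}), the boundedness of $\nabla\tilde v$, and $w^4\lesssim w^m$. We also use $\|\cG[\xi]-\cG[\tilde\xi]\|_3\lesssim\|\nabla(\theta-\tilde\theta)\|_m$, which is proved as in Lemma \ref{Lgrav}. This gives
\begin{equation}\label{diff}
e'+C_T^{-1}\|\nabla(v-\tilde v)\|_m^2\le C_Te,
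\end{equation}
and the argument is valid for all $m\le\frac72$. For any solution, $\|\nabla\tilde\theta\|_\infty$ is continuous in time. So the set of times up to which it agrees with ours is open and closed. \qed

\section{Proof of Theorem \ref{T2}}
We find a decaying mode of the adjoint equation in the boundary layer and pair it with a solution of the linearized problem.

\subsection{The layer equation}
Let $\D=Y\partial_Y$ on $(0,\infty)$. For $\sigma\in[0,5]$ and $\nu\in[0,3]$, define
\begin{equation}\label{ode}
H=Y^{-3/2}\D(\D-4)W,\qquad E=(\D-\sigma)W+H,\qquad\cL_\sigma W=(\D+1-\sigma)E-\nu Y^{1/2}H .
\end{equation}
Let $\cS_r$ be the space of smooth $W$ such that $\D^lW=O(Y^{r'}e^{-KY})$ for all $l$, all $K$, and all $r'<r$. Put $r(\sigma)=\min\{4,\sigma+\frac12\}$.

\begin{lem}\label{Lode}
The kernel of $\cL_\sigma$ in $\cS_0$ is spanned by one function $W_{\sigma,\nu}$, which can be chosen continuous in $(\sigma,\nu)$. The limit $\Delta(\sigma,\nu)=W_{\sigma,\nu}(0+)$ exists and is continuous. Moreover:
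\begin{enumerate}
\item If $\Delta(\sigma,\nu)=0$, then $W_{\sigma,\nu}\in\cS_{r(\sigma)}$.
\item If $\Delta(\sigma,\nu)\ne0$ and $g\in\cS_{r(\sigma)-3/2}$, then $\cL_\sigma W=g$ has a solution in $\cS_{r(\sigma)}$.
\end{enumerate}
\end{lem}
\begin{proof}
The equation $\cL_\sigma W=g$ is equivalent to the system
\[
\D W=E+\sigma W-H,\qquad\D E=(\sigma-1)E+\nu Y^{1/2}H+g,\qquad\D H=\D E+(\sigma-4)\D W-Y^{3/2}H .
\]
For $U=(W,E,H)$ and $Y\ge1$ this has the form
\[
U'=-Y^{1/2}(0,0,H)+O(Y^{-1/2})U+Y^{-1}(0,g,g).
\]
Integrate the first two equations from infinity, and the third from $Y_0$ with $H(Y_0)$ prescribed. For $K\ge1$ and $Y_0$ large in terms of $K$, this is a contraction in the norm $\sup_{Y\ge Y_0}e^{KY}|U|$. So the homogeneous solutions with this decay form a line, which is necessarily the same for all $K$. The inhomogeneous equation has a solution with the same decay. We fix $Y_0$ large and normalize $W_{\sigma,\nu}$ by $H(Y_0)=1$.

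Near $Y=0$ we use
\[
Y^{3/2}\cL_\sigma=(\D-\sigma-\tfrac12)\D(\D-4)-\nu Y^{1/2}\D(\D-4)+Y^{3/2}(\D+1-\sigma)(\D-\sigma).
\]
In the variable $\log Y$, this is an exponentially small perturbation of a constant coefficient operator with exponents $0$, $4$ and $\sigma+\frac12$. By variation of constants, every solution has a limit at $0$, and for $W_{\sigma,\nu}$ the convergence is uniform in the parameters. If the limit vanishes, the solution and its $\D$-derivatives are $O(Y^{r'})$ for all $r'<r(\sigma)$. This proves 1. For 2, subtract a multiple of $W_{\sigma,\nu}$ to make the limit vanish.
\end{proof}

\begin{lem}\label{Lmode}
For $\nu$ in a nonempty open subset of $(0,3)$, the function $\Delta(\cdot,\nu)$ has a zero in $(0,3)$ and no zero in $[3,5]$.
\end{lem}
\begin{proof}
Write $W=W_{\sigma,\nu}$.

\emph{Step 1: $\Delta(\sigma,0)\ne0$.} If $\nu=0$, then $E$ is a multiple of $Y^{\sigma-1}$, so $E=0$ by decay. Thus $\D(\D-4)W+Y^{3/2}(\D-\sigma)W=0$, and the maximum principle excludes $W(0)=W(\infty)=0$. For $\sigma=0$ the solution is strictly monotone and has no zero.

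\emph{Step 2: $\Delta(\sigma,\nu)\ne0$ for $\sigma\ge3$ and $\nu>0$.} Otherwise $W\in\cS_{7/2}$ and $E,H\in\cS_2$. Multiply $\cL_\sigma W=0$ by $Y^{-3}E$ and integrate with respect to $dY/Y$. Integration by parts gives
\[
\Big(\frac52-\sigma\Big)\int Y^{-3}E^2\frac{dY}Y=\nu\int Y^{-5/2}H^2\frac{dY}Y+\nu(\sigma-2)\int Y^{-4}(\D W)^2\frac{dY}Y .
\]
This forces $W=0$, a contradiction.

By Steps 1 and 2, $\Delta(3,\nu)$ has the sign of $\Delta(0,0)$ for all $\nu$. It remains to find $\nu$ with $\Delta(0,\nu)\Delta(0,0)<0$, which is an open condition. From now on $\sigma=0$. Since $Y^{1/2}H=(\D+1)Y^{-1}(\D-4)W$, the equation can be integrated once, and the constant vanishes by decay. We get
\begin{equation}\label{sturm}
\mathcal RW:=\D(\D-4)W+(Y^{3/2}-\nu Y^{1/2})\D W+4\nu Y^{1/2}W=0 .
\end{equation}

\emph{Step 3: $W$ has a zero when $\nu=3$.} Otherwise we may take $W>0$. The moments $M_k=\int Y^{k/2}W\,dY/Y$, $k\ge1$, are then positive and log-convex in $k$. By (\ref{sturm}),
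\[
(k+3)M_{k+3}=\nu(k+9)M_{k+1}+\tfrac12k(k+8)M_k .
\]
The case $k=1$ gives $M_4/M_2\ge\frac{15}2$. The case $k=3$ and log-convexity then give
\[
\frac{15}2\le\frac{M_4}{M_2}\le\frac{M_6}{M_4}=6+\frac{11}4\frac{M_3}{M_4}\le6+\frac{11}4\Big(\frac2{15}\Big)^{1/2}<7.1,
\]
which is absurd.

\emph{Step 4: the first zero enters through $Y=0$.} Uniformly in $\nu\le3$, we have $\mathcal RY^{-1}<0$ on $[Y_0,\infty)$, and $\mathcal R(1+Y^{1/4})<0$ on some interval $(0,Y_1]$. On these two intervals the maximum principle therefore applies to $YW$ and to $W/(1+Y^{1/4})$ respectively.

Since $YW\to0$ at infinity, $W$ has no zero in $[Y_0,\infty)$. So $W(Y_0)$ has the sign of $\Delta(0,0)$ for every $\nu$. If $W(Y_*)=0$ with $Y_*\le Y_1$, then $|W|/(1+Y^{1/4})$ increases as $Y$ decreases from $Y_*$ to $0$. In that case $W(0)\neq0$, and its sign is opposite to that of $W$ just to the right of $Y_*$.

Zeros of $W$ are simple, so the set of $\nu\in[0,3]$ for which $W$ has a zero is relatively open. It contains $3$ but not $0$. Its infimum $\nu_1$ is therefore not in the set. For $\nu$ in the set and close to $\nu_1$, continuity shows that $W$ has no zero in $[Y_1,Y_0]$. Its largest zero then lies in $(0,Y_1)$, and so $\Delta(0,\nu)\Delta(0,0)<0$.
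\end{proof}

\subsection{A growing solution}
Let $m=\frac72$, $\delta=0$ and $\lambda=\lambda_0e^\tau$ with $\lambda_0\ge1$. In this subsection, constants are independent of $\lambda_0$ unless stated otherwise. Put
\[
A_0=\tfrac43w'(1)^2,\qquad\ell=(\mu A_0)^{-2/3},\qquad\nu=A_0\ell .
\]
Choose $\mu$ so that $\nu$ is as in Lemma \ref{Lmode}, and let $\sigma\in(0,3)$ be the largest zero of $\Delta(\cdot,\nu)$.

For radial data in $C_c^\infty(B)$, Lemmas \ref{Lex} and \ref{Llip} with $\bt=0$ give a unique solution of the linearized problem. It is Lipschitz in $x$, together with $\pt\theta$, on bounded time intervals. By uniqueness it has the form $\theta=\varphi(\tau,z)x$ with $z=|x|$, and
\[
\pt(\lambda\pt\varphi)=\frac4{3w^3z^4}\partial_z\Big(z^4\big(w^4\partial_z\varphi+\mu\lambda^{-1/2}w^{7/2}\pt\partial_z\varphi\big)\Big);
\]
compare \cite[Section 2.2]{Cao}. Testing with $w^3z^4\pt\varphi$ shows that
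\[
\mathcal E=\int_0^1\big(\lambda w^3(\pt\varphi)^2+\tfrac43w^4(\partial_z\varphi)^2\big)z^4dz
\]
is nonincreasing.

Near the boundary, let $y=w$ and $q=\partial_y\varphi$. With $p_1=\frac43|w'|z^{-4}$ and $p_2=|w'|z^4$,
\begin{equation}\label{q}
\pt(\lambda\pt q)=\cA^*\big(q+\mu(\lambda y)^{-1/2}\pt q\big),\qquad\cA=p_2y^4\partial_y\,p_1y^{-3}\partial_y .
\end{equation}
Here $\cA^*$ is the formal adjoint with respect to $dy$. With $\D=y\partial_y$ we have $\cA=p_1p_2y^{-1}\D(\D-4)+p_2(\partial_yp_1)\D$, and $p_1p_2=A_0$ at $y=0$. The adjoint of (\ref{q}) is
\[
\cQ\Xi=\pt(\lambda\pt\Xi)-\cA\Xi+\mu\pt\big((\lambda y)^{-1/2}\cA\Xi\big).
\]

\emph{An approximate adjoint solution.} Set $Y=\ell\lambda y$ and expand the coefficients of $\cA$ at $y=0$. The choice of $\ell$ and $\nu$ gives
\[
\cQ\big(\lambda^{-s}W(Y)\big)=\lambda^{1-s}\Big(\cL_sW+\sum_{i\ge1}\lambda^{-i}\cL_{s,i}W\Big).
\]
Each $\cL_{s,i}$ is a combination of the operators $Y^{i-3/2}\D^l$ and $Y^{i-1}\D^l$ with $l\le3$. It therefore maps $\cS_r$ into $\cS_{r+i-3/2}$. The expansion is meant in the sense of Taylor's formula: the remainder after order $i-1$ obeys the bounds of the $i$-th term.

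Let $W_0=W_{\sigma,\nu}\in\cS_{r(\sigma)}$. We have $\Delta(\sigma+1,\nu)\ne0$ and $\Delta(\sigma+2,\nu)\ne0$. So Lemma \ref{Lode} gives $W_j\in\cS_{r(\sigma+j)}$ with
\[
\cL_{\sigma+1}W_1=-\cL_{\sigma,1}W_0,\qquad\cL_{\sigma+2}W_2=-\cL_{\sigma,2}W_0-\cL_{\sigma+1,1}W_1 .
\]
Let $\Xi=\chi(y)\sum_{j=0}^2\lambda^{-\sigma-j}W_j(Y)$, where $\chi$ is a cutoff equal to $1$ near $0$ and supported in $[0,y_0]$. Since $r(\sigma+j)+(3-j)-\frac32>2$, we have
\begin{equation}\label{rem}
|\cQ\Xi|\lesssim\lambda^{-2-\sigma}Y^2e^{-Y},\qquad\|y^{-2}\cQ\Xi\|_{L^2(dy)}\lesssim\lambda^{-\sigma-1/2}.
\end{equation}
Since $\sigma>0$, the function $Y^{-3/2}\D^lW_0$ is integrable, and
\begin{equation}\label{size}
\int\big(\lambda|\Xi|+\lambda|\pt\Xi|+(\lambda y)^{-1/2}|\cA\Xi|\big)dy\lesssim\lambda^{-\sigma}.
\end{equation}

\emph{The pairing.} Define
\[
\mathcal I(\tau)=\int\Big(\lambda\,\Xi\,\pt q-\lambda q\,\pt\Xi-\mu(\lambda y)^{-1/2}q\,\cA\Xi\Big)dy .
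\]
By (\ref{q}), $\mathcal I'=-\int q\,\cQ\Xi\,dy$. There is no contribution from $y=0$. Indeed, $q$ and $\pt q$ are bounded on bounded time intervals, so a cutoff at $y\simeq h$ produces errors $O(h^{\sigma/2})$. From (\ref{rem}) and $\|y^2q\|_{L^2}\lesssim\mathcal E(0)^{1/2}$ we obtain
\[
|\mathcal I(\tau)-\mathcal I(0)|\lesssim\mathcal E(0)^{1/2}\lambda_0^{-\sigma-1/2}.
\]

Choose $\psi\in C_c^\infty(0,\infty)$ with $\int W_0\psi'dY=1$, and take $\theta_0=0$ and $v_0=\psi(\ell\lambda_0w)x$. For large $\lambda_0$,
\[
\mathcal E(0)\lesssim\lambda_0^{-5},\qquad\mathcal I(0)=\lambda_0^{-\sigma}\big(1+O(\lambda_0^{-1})\big).
\]
Hence $\mathcal I(\tau)\ge\frac12\lambda_0^{-\sigma}$ for all $\tau\ge0$, once $\lambda_0$ is large.

Integrate this inequality against a fixed nonnegative bump function translated to $(s,s+1)$, and move the time derivative off $q$. By (\ref{size}),
\[
\lambda_0^{-\sigma}\lesssim\lambda(s)^{-\sigma}\sup_{s\le\tau\le s+1}\|q(\tau)\|_{L^\infty(0,y_0)}.
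\]
Since $|q|\lesssim|\nabla\theta|$, this proves the first assertion of Theorem \ref{T2}.

\emph{The nonlinear problem.} Now fix $\lambda_0$. Suppose that, along a sequence $\eps\to0$, there are global solutions $\theta^\eps$ with data $(0,\eps v_0)$ and $\sup_\tau\|\theta^\eps\|_{W^{1,\infty}}\le C\eps$. By (\ref{diff}) with $\tilde\theta=0$, the functions $v^\eps/\eps$ are bounded in $L^2(0,T;\mathbb V)$ for each $T$. Divide (\ref{weak}) by $\eps$. The terms beyond the linear ones are $O(\eps)$. So a subsequence of $\theta^\eps/\eps$ converges weakly to the unique solution of the linearized problem with data $(0,v_0)$. That solution is then bounded in $W^{1,\infty}(B)$ for all time, which contradicts the first assertion. \qed

\end{document}
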